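\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Branch Points in the Helfrich Boundary Value Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a positive area weight we solve the Dirichlet problem for the Helfrich equation by minimising discs that are real analytic in the interior, the branch points included. Their normal is continuous up to the boundary.
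We also construct, for every real area weight and every topology, $C^1$ surfaces that solve the problem outside finitely many interior points. These have no true branch point if the framing of the boundary is even and exactly one if it is odd. Examples show that this count is optimal and that the exceptional points cannot be dispensed with.
\end{abstract}

\section{Introduction}
\label{sec:1}
Let $f:\Sigma\to\R^3$ be an immersion of an oriented surface with unit normal $\nu$, second fundamental form $A$ and Gauss curvature $K$. Its mean curvature $H$ is normalised by $\Delta_gf=H\nu$. For $H_0,\lambda\in\R$ the energy of Canham \cite{Canham} and Helfrich \cite{Helfrich} is
\begin{equation}
\label{eq:1_1}
 W(f)=W_{H_0,\lambda}(f):=\int_\Sigma (H-H_0)^2+\lambda\,d\mu_g .
\end{equation}
A normal variation $\varphi\nu$ changes $H$ by $\Delta_g\varphi+|A|^2\varphi$ and $d\mu_g$ by $-H\varphi\,d\mu_g$. The critical points, called Helfrich immersions, are therefore the solutions of
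\begin{equation}
\label{eq:1_2}
 2\Delta_gH+H^3-4HK+4H_0K-(H_0^2+\lambda)H=0 .
\end{equation}
(The coefficient of $H_0K$ is printed differently in \cite[Eq. (1.2)]{Eichmann}. The functional is the same.)

Our boundary data are a smooth compact embedded oriented curve $\Gamma\subset\R^3$, possibly disconnected, with unit tangent $\bt$, and a smooth unit normal field $\bn$ along $\Gamma$. If $\mathbf{co}_f$ is the inner conormal, the Dirichlet conditions are
\begin{equation}
\label{eq:1_3}
\left\{\begin{array}{l}
 f:\partial\Sigma\to\Gamma\mbox{ is an orientation preserving diffeomorphism,}\\
 \mathbf{co}_f=\bn\circ f\mbox{ on }\partial\Sigma .
\end{array}\right.
\end{equation}

For the Willmore energy in the sphere this problem was solved by Sch\"atzle \cite{Schaetzle}. Eichmann \cite[Thm. 1.1]{Eichmann} solved it for \eqref{eq:1_1} with $\lambda>0$. His solution is a smooth Helfrich immersion outside finitely many points, at which it is only known to be continuous. These points may lie on the boundary, and the topology of the solution is not determined.

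Da Lio, Palmurella and Rivi\`ere \cite{DLPR} minimised $\int|A|^2$ among discs of given area with interior branch points, and obtained $C^{1,\alpha}$ regularity up to the boundary. Mondino and Scharrer \cite{MondinoScharrer} minimised the Helfrich energy among bubble trees of spheres and proved smoothness away from the branch points. Blatt and Schlierf \cite{BlattSchlierf} found smooth solutions of the Willmore Dirichlet problem below an energy threshold. In general one cannot expect smoothness at a branch point, see \cite{BernardRiviere}. However, Ogilvie and Schmidt \cite{OgilvieSchmidt}, following \cite{Schmidt}, minimised the Willmore energy on a closed Riemann surface among conformal maps whose branch points have even order, and showed that these minimisers are smooth everywhere.

We call a component of $\Gamma$ \emph{odd} if the loop $(\bt,\bn,\bt\times\bn)$ is null-homotopic in $SO(3)$. The data are \emph{odd} if they have an odd number of odd components, and \emph{even} otherwise. For example, a round circle with its inner normal is even. An interior branch point $z_0$ of a conformal map has \emph{order} $k$ if $|df|$ is comparable to $|z-z_0|^k$. The order of a boundary branch point is the order it has after a strip is attached on the outer side of $\Gamma$. We put $k_g=\bt'\cdot\bn$, with the derivative taken in arc length, and write $\D$ for the unit disc.

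\begin{theorem}
\label{1_1}
Let $\lambda>0$ and $H_0\in\R$, and let $\Gamma$ be connected. Then there is a continuous map $f:\overline\D\to\R^3$ with a finite set $\mathcal B\subset\overline\D$ of branch points, such that the following holds.
\begin{enumerate}
\item[(i)] $f$ is conformal and real analytic on all of $\D$. Every branch point in $\D$ has even order.
\item[(ii)] $f$ maps $\partial\D$ homeomorphically onto $\Gamma$. On $\overline\D\setminus\mathcal B$ it is a smooth Helfrich immersion satisfying \eqref{eq:1_3}.
\item[(iii)] The normal $\nu$ is continuous on $\overline\D$ and locally Lipschitz in $\D$.
\item[(iv)] $f$ minimises $W$ in the class of Definition \ref{2_1}, which contains all smooth immersed discs satisfying \eqref{eq:1_3}.
\item[(v)] The sum $b$ of the orders of all branch points is even if and only if the data are even, and
\begin{equation}
\label{eq:1_4}
 2\pi(b+1)\le\frac{H_0^2+\lambda}{4\lambda}\,W(f)+\int_\Gamma k_g\,ds .
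\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For disconnected $\Gamma$ one takes one disc for each component. If $\Gamma$ is connected and some immersed disc satisfying \eqref{eq:1_3} makes the right-hand side of \eqref{eq:1_4} less than $6\pi$, then the data are even and $b=0$. In that case $f$ is a smooth immersion of the closed disc.
\end{remark}

Translating a neighbourhood of an interior branch point is an admissible variation in (iv), so no force acts at these points. The notion of solution in \cite[Thm. 1.1]{Eichmann} is wider, since it only asks for continuity at the exceptional points. For that notion we remove the hypothesis $\lambda>0$, prescribe the topology, free the boundary of singularities and obtain the least possible number of true branch points.

\begin{theorem}
\label{1_2}
Let $H_0,\lambda\in\R$ be arbitrary. Let $\Sigma$ be any compact connected oriented surface with as many boundary curves as $\Gamma$ has components. Then there is $f\in C^1(\Sigma,\R^3)$ which satisfies \eqref{eq:1_3} and is a smooth Helfrich immersion outside a finite subset of $\Sigma\setminus\partial\Sigma$.
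\begin{enumerate}
\item[(i)] For even data $f$ is an immersion on all of $\Sigma$. Every smooth immersion of $\Sigma$ satisfying \eqref{eq:1_3} is a $C^1$-limit of such solutions.
\item[(ii)] For odd data $f$ fails to be an immersion at exactly one point, near which it has the form $z\mapsto(z^2,v(z))$.
\end{enumerate}
\end{theorem}

The exceptional points in Theorem \ref{1_2} do carry point forces in general. Singularities of this type occur for Willmore spheres through prescribed points \cite{ChenLi} and for explicit Helfrich surfaces \cite{Wu}. The next result shows that they cannot be avoided if all $\lambda$ or all topologies are to be covered.

\begin{theorem}
\label{1_3}
Let $\Sigma$ be any compact oriented surface, connected or not.
\begin{enumerate}
\item[(i)] If the data are odd, no $C^1$ immersion of $\Sigma$ satisfies \eqref{eq:1_3}.
\item[(ii)] Let $H_0=0$ and $\lambda<0$. Let $\Gamma$ be the unit circle in $\R^2\times\{0\}$ and $\bn(x)=x$. Then no smooth Helfrich immersion of $\Sigma$ satisfies \eqref{eq:1_3}.
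\item[(iii)] Let $H_0=0$ and $\lambda>0$. Let $\Gamma$ consist of counterclockwise circles about $0$ in $\R^2\times\{0\}$, and let $\bn(x)=-x/|x|$. Then the only smooth Helfrich immersion satisfying \eqref{eq:1_3} is the disjoint union of the flat discs.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is elementary, and for discs it is noted in \cite{DLPR}. The minimising sequence in \cite{Eichmann} consists of immersions, so that argument applies to even data only.

We do not decide whether, for $\lambda>0$, all even data admit a solution without any exceptional point. By (iii) this is false for connected solutions, and by Remark \ref{6_1} it is false if $\Gamma$ is merely immersed.
\end{remark}

In Section \ref{sec:2} we minimise among branched discs whose interior branch points have even order. In Section \ref{sec:3} we prove regularity away from the branch points by Simon's biharmonic comparison \cite{Simon}, applied to the parametrisation as in \cite{DLPR}. Near an interior point the minimiser is given by a spinor solving a Dirac equation. In Section \ref{sec:4} we vary the potential of this equation and obtain an elliptic system that does not degenerate at the branch points. The use of even orders and of the Dirac potential is taken from \cite{OgilvieSchmidt,Schmidt}. The linear theory of rough potentials developed there is not needed here, because we compare only with analytic potentials. Theorem \ref{1_2} is proved in Section \ref{sec:5} by approximating a distributed force by point forces. Section \ref{sec:6} proves Theorem \ref{1_3} with a Pohozaev identity, in the spirit of Palmer \cite{Palmer} and Dall'Acqua \cite{DallAcqua}.

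\section{Compactness}
\label{sec:2}
In Sections \ref{sec:2}--\ref{sec:4} the curve $\Gamma$ is connected and $\lambda>0$. Branched conformal immersions are understood in the $W^{2,2}$ sense of Appendix \ref{sec:A}, and $e^{2u}$ denotes the conformal factor.

Following \cite{Schaetzle,Eichmann}, we impose the boundary conditions by attaching a fixed surface. For small $\delta>0$ the strip
\begin{equation*}
 \mathcal S=\{x+\tau\bn(x):\ x\in\Gamma,\ |\tau|\le\delta\}
\end{equation*}
is embedded. We orient it by the normal $\bt\times\bn$ along $\Gamma$ and call the part $\cC=\{-\delta<\tau\le0\}$ the \emph{collar}. We fix an orientation preserving conformal parametrisation $c:\{1\le|\zeta|<R\}\to\cC$ with $c(\partial\D)=\Gamma$, and use it to identify $\cC$ with this annulus.

\begin{definition}
\label{2_1}
A pair $(F,\iota)$ is \emph{admissible} if it has the following properties.
\begin{enumerate}
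\item[(a)] $\iota:\{|\zeta|\ge1\}\to\C$ is continuous and injective, holomorphic for $|\zeta|>1$, and $\iota(\zeta)=\zeta+O(1/\zeta)$ at infinity. We denote by $G$ and $\Omega$ the domains enclosed by $\iota(|\zeta|=1)$ and $\iota(|\zeta|=R)$.
\item[(b)] $F:\Omega\to\R^3$ is a branched conformal immersion with $F\circ\iota=c$ on $\cC$.
\item[(c)] Every branch point of $F$ in $G$ has even order.
\end{enumerate}
We write $W(F)$ for the energy of $F|_G$, and $b(F)$ for the sum of the orders of all branch points of $F$.
\end{definition}

All branch points lie in $\overline G$. The curve $\partial G$ is a null set, because $F$ is locally bi-Lipschitz away from its branch points.

Our competitors will often be non-conformal on a set free of branch points. Theorem \ref{A_3} then supplies a complex structure. Gluing in $\{|\zeta|>1\}\cup\{\infty\}$ along the collar gives a Riemann sphere, and uniformisation brings the competitor into the above form without changing its energy or the orders. In this sense every smooth immersed disc satisfying \eqref{eq:1_3}, joined to $\cC$, is admissible.

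Put $\Lambda=(H_0^2+\lambda)/\lambda$. Expanding $(H_0H-H_0^2-\lambda)^2\ge0$ gives
\begin{equation}
\label{eq:2_1}
 H^2\le\Lambda\big((H-H_0)^2+\lambda\big).
\end{equation}

\begin{lemma}
\label{2_2}
Admissible pairs exist. For each of them, $b(F)$ is even if and only if the data are even, and
\begin{equation}
\label{eq:2_2}
 \int_GK\,d\mu_g=2\pi(b(F)+1)-\int_\Gamma k_g\,ds .
\end{equation}
Moreover \eqref{eq:1_4} holds, and the area and $\int_G|A|^2d\mu_g$ are bounded in terms of $W(F)$.
\end{lemma}
\begin{proof}
For even data Lemma \ref{B_1} gives an immersed disc. For odd data pick $p\in\Gamma$ and form the double cover of $\mathcal S$ branched at $p$, with the cut running from $p$ in the direction $\bn(p)$. The collar lifts to this cover. A thin neighbourhood of the lifted collar is an annulus with one branch point, which lies over $p$. Its inner boundary curve follows $\Gamma$ but makes one additional turn about $p$. This changes the class of the frame in $\pi_1(SO(3))$, so by Lemma \ref{B_1} the curve can be filled by an immersed disc. The result is admissible, since its only branch point lies on $\partial G$.

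Now let $(F,\iota)$ be admissible. Map $\Omega$ conformally to $\D$ and apply Lemma \ref{B_2} to a circle lying in the collar. Along it the frame formed by tangent, inner conormal and normal differs from the coordinate frame by one full turn. This proves the assertion on parity.

For \eqref{eq:2_2} we integrate the equation for $u$ in Theorem \ref{A_1} over the region enclosed by this circle, and subtract the Gauss--Bonnet formula for the part of the collar inside it. The remaining claims follow from \eqref{eq:2_1}, \eqref{eq:2_2}, $4K\le H^2$, $|A|^2=H^2-2K$ and $\lambda\mu_g(G)\le W(F)$.
\end{proof}

\begin{lemma}
\label{2_3}
$W$ attains its infimum among admissible pairs.
\end{lemma}
\begin{proof}
Let $(F_m,\iota_m)$ be a minimising sequence. We pass to subsequences freely. The normalised univalent functions $\iota_m$ converge locally uniformly in $\{|\zeta|>1\}$ to a univalent function $\iota$ with the same normalisation. Let $\Omega$ be enclosed by $\iota(|\zeta|=R)$. Each compact subset of $\Omega$ lies in $\Omega_m$ for large $m$. On the annulus $\iota(1<|\zeta|<R)$ the maps $F_m=c\circ\iota_m^{-1}$ converge locally smoothly to $c\circ\iota^{-1}$.

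By Lemma \ref{2_2} the areas, the integrals $\int|\nabla\nu_m|^2$ and the numbers of branch points are bounded. Let $Z\subset\Omega$ be the finite set consisting of the limits of the branch points and of the atoms of mass at least $4\pi$ of the limit measure of $|\nabla\nu_m|^2dx$. We cover $\Omega\setminus Z$ by countably many discs on which Theorem \ref{A_2} applies. Its first alternative holds on the discs meeting the annulus. It passes from a disc to every overlapping one, and $\Omega\setminus Z$ is connected. Hence the $u_m$ are locally uniformly bounded on $\Omega\setminus Z$, and
\begin{equation*}
 F_m\to F\quad\mbox{weakly in }W^{2,2}_{loc}(\Omega\setminus Z)\mbox{ and locally uniformly there.}
\end{equation*}
The limit has finite area and $\nabla\nu\in L^2$. So it is a branched conformal immersion of $\Omega$.

We claim that the $\iota_m$ are equicontinuous on $\{1\le|\zeta|\le(1+R)/2\}$. Otherwise there are arcs $\alpha_m$ shrinking to a point $\zeta_0$, such that the diameters of $\iota_m(\alpha_m)$ stay away from zero. These images converge in Hausdorff distance to a continuum in $\Omega$ with more than one point. Since $F_m\circ\iota_m=c$, the map $F$ equals $c(\zeta_0)$ on this continuum outside $Z$. But $F$ is locally injective on $\Omega\setminus Z$, a contradiction.

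Thus $\iota$ extends continuously to $\partial\D$, the convergence is uniform near $\partial\D$, and $F\circ\iota=c$ on $\cC$. The extension is injective because $c$ is. Each compact subset of $G$ lies in $G_m$ for large $m$.

To check (c), take $z_0\in G$ and a small disc about $z_0$ in $G$ containing no other point of $Z$. By Fatou's lemma, on almost every concentric circle a subsequence of the coordinate frames of $F_m$ is bounded in $W^{1,2}$ and converges uniformly to the frame of $F$. By Lemma \ref{B_2} the approximating loops are null-homotopic. So is the limit, and the order of $F$ at $z_0$ is even.

Finally $e^{\pm u_m}$ and $\nu_m$ converge boundedly almost everywhere on compact subsets of $G\setminus Z$. Hence
\begin{equation*}
 (H_m-H_0)e^{u_m}=e^{-u_m}\Delta F_m\cdot\nu_m-H_0e^{u_m}
\end{equation*}
converges weakly in $L^2$ on such sets to $(H-H_0)e^u$. Exhausting $G\setminus Z$ gives $W(F)\le\liminf W(F_m)$.
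\end{proof}

\section{Partial Regularity}
\label{sec:3}
From now on $(F,\iota)$ is a minimiser. Unless stated otherwise, constants depend only on the boundary data, $H_0$ and $\lambda$. We call a disc $B=B_\rho(z)\subset\Omega$ \emph{$\varepsilon$-flat} if it contains no branch point and
\begin{equation*}
 \rho\sup_Be^u+\osc_Bu+\int_B|\nabla\nu|^2+|\nabla u|^2\,dx\le\varepsilon .
\end{equation*}
Smaller discs inside $B$ inherit this property. By Theorem \ref{A_1}, every point that is not a branch point is the centre of an $\varepsilon$-flat disc.

\begin{lemma}
\label{3_1}
There is $\varepsilon>0$ with the following property. If $B_{2r}(z)$ is $\varepsilon$-flat and either lies in $G$ or has its centre on $\partial G$, then
\begin{equation*}
 \int_{B_r(z)}|\nabla\nu|^2dx\le C\int_{B_{2r}(z)\setminus B_r(z)}|\nabla\nu|^2dx+Cr^2e^{2u(z)} .
\end{equation*}
\end{lemma}
\begin{proof}
Let $E$ be the integral on the right. Choose $s\in(r,2r)$ such that $\nabla F$ restricts to a $W^{1,2}$ function on $\partial B_s(z)$ and
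\begin{equation*}
 s\int_{\partial B_s(z)}|\nabla\nu|^2\le CE,\qquad s\int_{\partial B_s(z)}|\nabla\nu|^2+|\nabla u|^2\le C\varepsilon .
\end{equation*}
Put $\ell=se^{u(z)}\le\varepsilon$, and rescale the domain so that $B_s(z)=\D$.

\medskip\noindent{\bf Coordinates.}
In the interior case pick $z_1\in\partial\D$. Let $\sigma$ be a Euclidean motion with $\nabla\sigma_3=\nu(z_1)$, such that $\sigma_1,\sigma_2$ vanish at $F(0)$ and $\sigma_3$ vanishes at $F(z_1)$.

In the boundary case let $\sigma$ be a chart of $\R^3$ centred at $F(0)$, of uniform size and with uniformly bounded derivatives, such that $d\sigma(F(0))\in SO(3)$ and
\begin{equation*}
 \mathcal S=\{\sigma_3=0\},\qquad\cC=\{\sigma_3=0,\ \sigma_2\le0\}
\end{equation*}
in this chart. We let $\nabla\sigma_3$ point in the direction of the normal of $\mathcal S$. The connected set $\iota(\cC\setminus\Gamma)$ accumulates at $0$ and leaves $\D$, so it contains a point $z_1\in\partial\D$.

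Write $\ell^{-1}\sigma\circ F=(P,h)\in\R^2\times\R$. In both cases $h$ and $\nabla h$ vanish at $z_1$. Splitting $\nabla^2F$ into its normal and tangential parts gives
\begin{equation*}
 |\nabla^2P|\le C(\ell+|\nabla\nu|+|\nabla u|),\qquad
 |\nabla^2h|\le C(\ell+|\nabla\nu|+|\nabla u||\nabla h|).
\end{equation*}
On $\partial\D$ we have $\|\nabla h\|_{L^\infty}\le C\|\nabla^2h\|_{L^2}$, so the last term can be absorbed for small $\varepsilon$. Therefore
\begin{equation*}
 M:=\|h\|_{W^{2,2}(\partial\D)}+\|\nabla h\|_{W^{1,2}(\partial\D)}\le C(\sqrt E+\ell).
\end{equation*}
The matrix $\nabla P(z_1)$ is close to a rotation, $P(0)=0$ and $\|\nabla^2P\|_{L^2(\D)}\le C\sqrt\varepsilon$. After rotating the domain, the corresponding norm of $P-\mathrm{id}$ is thus at most $C\sqrt\varepsilon$.

Let $\tilde P,\tilde h$ be biharmonic in $\D$ with the same values and first derivatives on $\partial\D$ as $P,h$. Then
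\begin{equation*}
 \|\tilde P-\mathrm{id}\|_{W^{5/2,2}(\D)}\le C\sqrt\varepsilon,\qquad\|\tilde h\|_{W^{5/2,2}(\D)}\le CM .
\end{equation*}
Since $W^{5/2,2}(\D)\subset C^{1,1/2}(\overline\D)$, the map $\tilde P$ is a $C^1$ diffeomorphism onto its image. In the interior case we put $\hat h=\tilde h$.

\medskip\noindent{\bf Correction at the boundary.}
In the boundary case $\{\tilde P_2=0\}$ is an arc, $C^1$-close to the horizontal diameter, with endpoints $c_\pm\in\partial\D$. Let $\D^-=\{\tilde P_2\le0\}$.

Describe the points of $\cC$ near $F(0)$ by their coordinates $y=\ell^{-1}(\sigma_1,\sigma_2)$. If $\iota(y)\in\partial\D$, then $y=P(\iota(y))$ lies on the arc $P(\partial\D\cap\D^-)$. This arc cuts $\cC$ into two connected parts, whose images under $\iota$ therefore avoid $\partial\D$. The inner part contains $y=0$ and is mapped into $\D$. The outer part reaches the outer edge of $\cC$ and is mapped outside $\overline\D$. By continuity $\iota(\cC)\cap\partial\D=\partial\D\cap\D^-$, and $h$ and $\nabla h$ vanish on this arc.

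Let $d$ be the distance to $\{c_+,c_-\}$. Choose a cut-off function $\eta$, depending only on $\arg\frac{z-c_+}{z-c_-}$, which is $0$ on $\D^-$ and $1$ near the open upper arc of $\partial\D$, with $|\nabla^k\eta|\le Cd^{-k}$ for $k\le2$. We have $|\tilde h|\le CMd^{3/2}$ and $|\nabla\tilde h|\le CMd^{1/2}$. Hence $\hat h:=\eta\tilde h$ satisfies
\begin{equation*}
 |\nabla\hat h|\le CM,\qquad|\nabla^2\hat h|\le|\nabla^2\tilde h|+CMd^{-1/2}.
\end{equation*}
It has the same values and first derivatives on $\partial\D$ as $h$, and it vanishes on $\D^-$.

\medskip\noindent{\bf Comparison.}
Replace $F$ on $\D$ by $\tilde F=\sigma^{-1}(\ell\tilde P,\ell\hat h)$. In the boundary case also replace $\iota$ by $\tilde P^{-1}$ on the inner part of the collar. This gives an admissible competitor with the same branch points. Its area in $\D$ is at most $C\ell^2$, and
\begin{equation*}
 \int_\D|\tilde A|^2d\tilde\mu\le C\int_\D|\nabla^2\hat h|^2+|\nabla\hat h|^2|\nabla^2\tilde P|^2+\ell^2\,dx\le C(E+\ell^2).
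\end{equation*}
Both surfaces contain the same part of the collar over $\D$. By \eqref{eq:2_2} they have the same integral of $K$ there. Minimality and \eqref{eq:2_1} now give
\begin{align*}
 \int_\D|\nabla\nu|^2dx&=\int_\D H^2-2K\,d\mu_g\\
 &\le\Lambda\int_\D(\tilde H-H_0)^2+\lambda\,d\tilde\mu-2\int_\D\tilde K\,d\tilde\mu\le C(E+\ell^2).\qedhere
\end{align*}
\end{proof}

We fix this $\varepsilon$.

\begin{lemma}
\label{3_2}
There is $\alpha\in(0,\frac12)$ such that for every $\varepsilon$-flat disc $B_\rho(z_0)$, all $z\in B_{\rho/2}(z_0)$ and all $r\le\rho/2$,
\begin{equation}
\label{eq:3_1}
 \int_{B_r(z)}|\nabla\nu|^2dx\le C\Big(\frac r\rho\Big)^{2\alpha}Q,\qquad Q:=\int_{B_\rho(z_0)}|\nabla\nu|^2dx+\rho^2e^{2u(z_0)} .
\end{equation}
In particular $\nu$ is H\"older continuous on $B_{\rho/4}(z_0)$, with oscillation at most $C\sqrt Q$.
\end{lemma}
\begin{proof}
Let $\Phi(z,r)$ be the integral on the left. Filling the hole in Lemma \ref{3_1} gives
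\begin{equation*}
 \Phi(z,r)\le\gamma\,\Phi(z,2r)+C(r/\rho)^2Q,\qquad\gamma<1,
\end{equation*}
for discs in $G$ and for discs centred on $\partial G$. Iteration gives power decay in these two cases. On discs in $\iota(\cC)$ we have $|\nabla\nu|\le Ce^u$, which gives \eqref{eq:3_1} directly.

For general $z$ let $d$ be its distance from $\partial G$. If $d\ge\rho/8$, the interior estimates suffice. Otherwise, for $r\ge d$ we enclose $B_r(z)$ in a disc of radius $2r$ centred on $\partial G$. For $r<d$ we use the interior decay starting from the radius $d$. The last assertion is Morrey's lemma.
\end{proof}

Suppose that a surface is a graph $\sigma_3=v(y)$, $y=(\sigma_1,\sigma_2)$, in a smooth chart $\sigma$ of $\R^3$. For any real $H_0,\lambda$ its energy has the form
\begin{equation}
\label{eq:3_2}
 \int(a^{ij}\partial_{ij}v+a^0)^2+a^1\,dy,
\end{equation}
where the coefficients are smooth functions of $(y,v,\nabla v)$ and $(a^{ij})$ is positive definite. The next lemma is a variant of \cite[Lemma 3.2]{Simon} and \cite[Prop. 3.1]{Schaetzle}.

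\begin{lemma}
\label{3_3}
Let $v\in C^{1,\alpha}\cap W^{2,2}$ be critical for \eqref{eq:3_2} under compactly supported variations, either on a disc, or on a half disc with $v=|\nabla v|=0$ on the flat part of the boundary. Suppose that $\int_{B_r}|\nabla^2v|^2\le Cr^{2\alpha}$ for all discs $B_r$. Then $v$ is smooth, up to the flat part of the boundary.
\end{lemma}
\begin{proof}
The Euler--Lagrange equation reads
\begin{equation*}
 \int a^{ij}a^{kl}\partial_{kl}v\,\partial_{ij}\phi=\int-a^0a^{ij}\partial_{ij}\phi+p^i\partial_i\phi+p\phi,
\end{equation*}
where $p^i,p$ are quadratic polynomials in $\nabla^2v$ with coefficients smooth in $(y,v,\nabla v)$. Using Newton potentials of $p^i$ and $p$, we write the right-hand side locally as $\int g^{ij}\partial_{ij}\phi$ with
\begin{equation*}
 |g|\le C\big(1+|y|^{-1}*|\nabla^2v|^2\big).
\end{equation*}
By Theorems \ref{A_5} and \ref{A_4}, $v\in W^{2,q}$ locally for some $q>2$. If $q<4$, the Hardy--Littlewood--Sobolev inequality and Theorem \ref{A_4} improve $q$ to $q_1$, where $\frac12-\frac1{q_1}=2(\frac12-\frac1q)$. After finitely many steps $q>4$. Then $g$ is H\"older continuous and $v\in C^{2,\beta}$ for some $\beta>0$. If $v\in C^{k+2,\beta}$, then $a^{ij}$ and a suitable choice of $g$ are of class $C^{k+1,\beta}$. So $v\in C^{k+3,\beta}$, and the lemma follows by induction.
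\end{proof}

\begin{lemma}
\label{3_4}
Away from the branch points, $F(\overline G)$ is locally a smooth Helfrich graph, up to the boundary, with inner conormal $\bn$. The normal $\nu$ is continuous at the branch points on $\partial G$.
\end{lemma}
\begin{proof}
Let $z_0\in\overline G$ not be a branch point. By Lemma \ref{3_2}, $\nu$ is H\"older continuous near $z_0$. In a chart $\sigma$ as in Lemma \ref{3_1}, adapted to the tangent plane at $z_0$, the map $(\sigma_1,\sigma_2)\circ F$ is bi-Lipschitz near $z_0$, see Appendix \ref{sec:A}. So the surface is the graph of a function $v$, and $\nabla v$ is a smooth function of $F$ and $\nu$. By \eqref{eq:3_1}, $v$ has the regularity and decay required in Lemma \ref{3_3}. If $z_0\in\partial G$, the collar corresponds to $\{y_2\le0\}$, where $v=0$. Compactly supported variations of $v$ in the part corresponding to $G$ are admissible. Lemma \ref{3_3} gives the first assertion.

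Now let $z_0\in\partial G$ be a branch point of order $k$, so that $u=k\log|z-z_0|+\omega$ with $\omega\in C^0\cap W^{1,2}$. For a small fixed $\theta>0$, the discs $B_{\theta|z-z_0|}(z)$ are $\varepsilon$-flat for all $z\ne z_0$ near $z_0$. Their quantities $Q$ tend to zero as $z\to z_0$. Each circle $\partial B_r(z_0)$ is covered by a bounded number of such discs shrunk by the factor $4$. By Lemma \ref{3_2} the oscillation of $\nu$ on this circle tends to zero with $r$. The circle meets $\iota(\cC\setminus\Gamma)$, where $\nu$ is the normal of $\cC$. Hence $\nu(z)\to(\bt\times\bn)(F(z_0))$ as $z\to z_0$.
\end{proof}

\section{Analyticity at the Branch Points}
\label{sec:4}
We use the spinor representation of surfaces, see \cite{Taimanov,OgilvieSchmidt}. Identify $\R^3$ with the imaginary quaternions and put $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. The Dirac operator
\begin{equation*}
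 \cD\psi:=\partial_1\psi\,\qj-\partial_2\psi\,\qi
\end{equation*}
acts on quaternion valued functions. It is formally symmetric and satisfies $\cD^2=-\Delta$. For $\psi\in W^{1,2}\cap L^\infty$, $F_1=\psi\qi\bar\psi$ and $F_2=\psi\qj\bar\psi$ one computes
\begin{equation*}
 \partial_1F_2-\partial_2F_1=2\operatorname{Im}(\cD\psi\,\bar\psi),\qquad
 \partial_1F_1+\partial_2F_2=2\operatorname{Im}(\cD\psi\,\qk\bar\psi).
\end{equation*}
So if $\psi\ne0$ almost everywhere on a disc, then $F_1,F_2$ are the partial derivatives of a map if and only if $\cD\psi=U\psi$ with a real function $U$. That map is conformal, with
\begin{equation*}
 e^u=|\psi|^2,\qquad\nu=\psi\qk\psi^{-1},\qquad2U=H|\psi|^2 .
\end{equation*}
Its energy is
\begin{equation}
\label{eq:4_1}
 \int(2U-H_0|\psi|^2)^2+\lambda|\psi|^4\,dx .
\end{equation}

\begin{lemma}
\label{4_1}
Let $U$ be real analytic on a disc and let $\psi\not\equiv0$ solve $\cD\psi=U\psi$. Then the associated map is real analytic and its normal is locally Lipschitz. It is an immersion except at isolated branch points of even order.
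\end{lemma}
\begin{proof}
By ellipticity $\psi$ is analytic. Suppose $\psi(0)=0$, and let $\psi_l$ be the lowest nonzero homogeneous term of its Taylor series, of degree $l$. Then $\cD\psi_l=0$, which means $\partial_2\psi_l=\partial_1\psi_l\,\qk$. Hence $\psi_l=a(x_1+x_2\qk)^l$ with $a\ne0$. The function $q=\psi\,(x_1+x_2\qk)^{-l}$ satisfies $q=a+O(|x|)$ and has bounded gradient near $0$. So $|\psi|^2$ is comparable to $|x|^{2l}$, and $\nu=q\qk q^{-1}$ is Lipschitz.
\end{proof}

\begin{lemma}
\label{4_2}
$F$ is real analytic in $G$, and $\nu$ is locally Lipschitz in $G$.
\end{lemma}
\begin{proof}
Take a point of $G$ as the origin, and a disc $B=B_{4\rho}(0)$ whose closure lies in $G$ and contains no branch point except possibly $0$. By Lemma \ref{B_2}, $F$ is given on $B$ by some $\psi\in W^{1,2}\cap L^\infty$. We have $\cD\psi=U\psi$ with $U\in L^2(B)$. By Lemma \ref{3_4}, $\psi$ and $U$ are smooth on $B\setminus\{0\}$.

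\medskip\noindent{\bf Varying the potential.}
Let $T=\cD(-\Delta)^{-1}$, where $(-\Delta)^{-1}$ is convolution with the Newton kernel. Then $T:L^{4/3}(B)\to L^4(B)$ is symmetric, it is bounded independently of $\rho$, and $\cD T=\mathrm{id}$. We choose $\rho$ so small that $\|U\|_{L^2(B)}\|T\|<\frac12$. For real $U'$ near $U$ in $L^2(B)$ the series
\begin{equation*}
 T_{U'}:=T+TU'T+TU'TU'T+\dots:\ L^{4/3}(B)\to L^4(B)
\end{equation*}
converges. It defines a symmetric right inverse of $\cD-U'$ that depends smoothly on $U'$. Thus
\begin{equation*}
 \psi':=\psi+T_{U'}\big((U'-U)\psi\big)\quad\mbox{solves}\quad\cD\psi'=U'\psi' .
\end{equation*}

Put $\mathcal A=B_{3\rho}\setminus\overline{B_{2\rho}}$ and $\mathcal A'=B\setminus\overline{B_\rho}$. We only use potentials $U'$ that are smooth on $\mathcal A'$. If they converge in $L^2(B)$ and in $C^\infty_{loc}(\mathcal A')$, then the $\psi'$ converge in $L^4(B)$ and, by elliptic estimates, in $C^\infty_{loc}(\mathcal A')$.

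Let $U'$ be analytic on $B$ and close to $U$ in this sense. Let $F'$ be the map belonging to $\psi'$ that agrees with $F$ at a fixed point of $\mathcal A$. Fix a cut-off function $\eta\in C_0^\infty(B_{3\rho})$ with $\eta=1$ near $\overline{B_{2\rho}}$. Then $\eta F'+(1-\eta)F$ is an immersion on $\overline{\mathcal A}$. By Lemma \ref{4_1} it is an admissible competitor. By \eqref{eq:4_1} its energy on $B_{3\rho}$ is
\begin{equation*}
 J(U'):=\int_{B_{2\rho}}(2U'-H_0|\psi'|^2)^2+\lambda|\psi'|^4\,dx+W\big((\eta F'+(1-\eta)F)|_{\mathcal A}\big).
\end{equation*}
This expression extends continuously to limits of such potentials, and $J(U')\ge J(U)$.

Let $V\in C_0^\infty(B_\rho)$ be real. Extending $U+sV$ by zero and convolving with Gaussians gives analytic potentials that converge to $U+sV$ in the above sense. Hence $J(U+sV)\ge J(U)$ for all small $|s|$.

\medskip\noindent{\bf The multiplier.}
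We differentiate at $s=0$. The derivative of $\psi'$ is $\dot\psi=T_U(V\psi)$, and
\begin{equation*}
 0=4\int_{B_\rho}(2U-H_0|\psi|^2)V\,dx+\int_{B_{2\rho}}\langle N,\dot\psi\rangle\,dx+L(\dot\psi),
\end{equation*}
where
\begin{equation*}
 N=-4H_0(2U-H_0|\psi|^2)\psi+4\lambda|\psi|^2\psi\in L^2(B).
\end{equation*}
The term $L(\dot\psi)$ is the first variation of the energy on $\mathcal A$. It is linear in $\dot\psi|_{\mathcal A}$. Since $\cD\dot\psi=U\dot\psi$ on $\mathcal A'$, we have
\begin{equation*}
 |L(\dot\psi)|\le C\|\dot\psi\|_{C^1(\overline{\mathcal A})}\le C\|\dot\psi\|_{L^4(\mathcal A')},
\end{equation*}
with $C$ depending on $F$ and $\rho$ but not on $V$. By the Hahn--Banach theorem there is $N'\in L^{4/3}(\mathcal A')$, independent of $V$, with $L(\dot\psi)=\int_{\mathcal A'}\langle N',\dot\psi\rangle$. Put
\begin{equation*}
 \xi:=T_U\big(1_{B_{2\rho}}N+1_{\mathcal A'}N'\big)\in L^4(B).
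\end{equation*}
As $T_U$ is symmetric and $V$ is arbitrary, we get $4(2U-H_0|\psi|^2)=-\langle\xi,\psi\rangle$ on $B_\rho$. So on all of $B_\rho$, the origin included,
\begin{equation}
\label{eq:4_2}
\left\{\begin{aligned}
 \cD\psi&=U\psi,\\
 \cD\xi&=U\xi+H_0\langle\xi,\psi\rangle\psi+4\lambda|\psi|^2\psi,\\
 U&=\tfrac12H_0|\psi|^2-\tfrac18\langle\xi,\psi\rangle .
\end{aligned}\right.
\end{equation}

Since $\psi\in L^\infty$ and $\xi\in L^4$, the right-hand sides of the two differential equations lie in $L^2$. Hence $\xi\in W^{1,2}_{loc}$, and $\xi\in L^q_{loc}$ for all $q<\infty$. Then $\psi,\xi\in W^{1,q}_{loc}$ for all $q<\infty$, and Schauder estimates show that both are smooth. Applying $\cD$ to \eqref{eq:4_2} expresses $\Delta\psi$ and $\Delta\xi$ as polynomials in $\psi,\xi,\nabla\psi,\nabla\xi$. Smooth solutions of such an elliptic system are analytic \cite{Morrey}. So $U$ is analytic, and Lemma \ref{4_1} completes the proof.
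\end{proof}

\begin{proof}[Proof of Theorem \ref{1_1}]
Let $f$ be the composition of $F$ with a Riemann map $\D\to G$. By Carath\'eodory's theorem this map extends to a homeomorphism $\overline\D\to\overline G$. So $f$ is continuous and maps $\partial\D$ homeomorphically onto $\Gamma$. Away from the branch points the surface is smooth up to the boundary by Lemma \ref{3_4}. There its conformal parametrisation $f$ is a smooth immersion up to the boundary, by the Kellogg--Warschawski theorem in smooth isothermal coordinates. This proves (ii). Parts (i) and (iii) follow from Lemmas \ref{3_4} and \ref{4_2}, part (iv) is Lemma \ref{2_3}, and (v) is contained in Lemma \ref{2_2}.
\end{proof}

\section{Solutions for All Parameters and Topologies}
\label{sec:5}
In this section $H_0,\lambda\in\R$ are arbitrary, and $\Gamma$ and $\Sigma$ are as in Theorem \ref{1_2}.

For even data let $f_0:\Sigma\to\R^3$ be any smooth immersion satisfying \eqref{eq:1_3}. It exists by Lemma \ref{B_1}. For odd data fix an interior point $o$ and prescribe $f_0(z)=(z^2,0)$ in a coordinate disc about $o$. The frame along the boundary of this disc turns twice, so it is null-homotopic. Hence Lemma \ref{B_1} extends $f_0$ to an immersion of $\Sigma\setminus\{o\}$ satisfying \eqref{eq:1_3}. In both cases the normal $\nu_0$ is smooth on $\Sigma$. The induced metric $g_0$ is smooth, except for a flat cone point of angle $4\pi$ at $o$. For even data all references to $o$ are to be ignored.

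Let $X^p$ be the space of functions $v$ with $v,\nabla v,\nabla^2v\in L^p(\Sigma\setminus\{o\},g_0)$ and $v=|\nabla v|=0$ on $\partial\Sigma$. Near $o$ we express derivatives in the Euclidean coordinate $w=z^2$. The cone is bi-Lipschitz equivalent to a disc, so the usual Sobolev embeddings hold. For $v\in X^3$ both $v$ and $\nabla v$ are H\"older continuous. Every $\phi\in X^{3/2}$ is continuous and has $\nabla\phi\in L^6$. Let $Y=(X^{3/2})^*$.

\begin{lemma}
\label{5_1}
The operator $X^3\to Y$ given by the bilinear form $\int_\Sigma\Delta v\,\Delta\phi\,d\mu_{g_0}$ is Fredholm.
\end{lemma}
\begin{proof}
Away from $o$, local inverses are provided by the $L^p$ theory of the Dirichlet problem \cite{Agmon}. Near $o$ we use Kondrat'ev's substitution \cite{Kondratev}. Up to finite dimensional spaces we may assume $v(o)=|\nabla v(o)|=\phi(o)=0$. Put
\begin{equation*}
 r=|w|=e^s,\qquad v=r^{4/3}\tilde v,\qquad\phi=r^{2/3}\tilde\phi .
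\end{equation*}
By Hardy's inequality, for functions supported near $o$ the norms of $v$ and $\phi$ are equivalent to the $W^{2,3}$ norm of $\tilde v$ and the $W^{2,3/2}$ norm of $\tilde\phi$ on the cylinder $\R\times(\R/4\pi\Z)$. There the operator has constant coefficients, with symbol
\begin{equation*}
 \Big(\big(i\tau+\tfrac43\big)^2-\tfrac{k^2}4\Big)\Big(\big(i\tau-\tfrac23\big)^2-\tfrac{k^2}4\Big),\qquad\tau\in\R,\ k\in\Z .
\end{equation*}
This symbol is elliptic and never vanishes. By Mikhlin's multiplier theorem the operator is an isomorphism $W^{2,3}\to W^{-2,3}$ on the cylinder.

We patch the local inverses by cut-off functions that are constant near $o$. The commutators are of lower order and supported away from $o$, hence compact. This gives left and right inverses modulo compact operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1_2}]
For small $v\in X^3$ the map $f=f_0+v\nu_0$ is of class $C^1$, is an immersion outside $o$ and satisfies \eqref{eq:1_3}. Near $o$ it is $(z^2,v)$. Its energy has locally the form \eqref{eq:3_2}. Near $o$ the coefficients are those of a Euclidean graph over the $w$-plane. The first variation is
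\begin{equation*}
 \mathcal E(v)\phi=\int_\Sigma2(a^{ij}\nabla_{ij}v+a^0)a^{kl}\nabla_{kl}\phi+p^i\nabla_i\phi+p\phi\,d\mu_{g_0},
\end{equation*}
with $p^i,p$ quadratic in $\nabla^2v$. By the above embeddings and H\"older's inequality, $\mathcal E$ is a $C^1$ map from a neighbourhood of $0\in X^3$ to $Y$. Its derivative $\mathcal E'(0)$ is twice the operator of Lemma \ref{5_1}, plus terms in which $v$ or $\phi$ carries at most one derivative. These terms are compact, so $\mathcal E'(0)$ is Fredholm.

Let $\mathcal M\subset Y$ be the span of the Dirac masses $\delta_x$ with $x\notin\partial\Sigma\cup\{o\}$. The space $X^{3/2}$ is reflexive, and only $\phi=0$ is annihilated by $\mathcal M$. So $\mathcal M$ is dense in $Y$. In particular the range of $\mathcal E'(0)$ has a finite dimensional complement $\mathcal M_0\subset\mathcal M$. The map
\begin{equation*}
 X^3\times\mathcal M_0\ni(v,\mu)\mapsto\mathcal E(v)-\mu\in Y
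\end{equation*}
then has a surjective derivative at the origin. By the implicit function theorem it maps every neighbourhood of the origin onto a neighbourhood of $\mathcal E(0)$, and that neighbourhood meets $\mathcal M$. Hence there are arbitrarily small $v\in X^3$ with
\begin{equation*}
 \mathcal E(v)=\sum_{j=1}^n\beta_j\delta_{x_j},\qquad\beta_j\in\R,\quad x_j\notin\partial\Sigma .
\end{equation*}
Outside $\{o,x_1,\dots,x_n\}$ such a $v$ is critical. Lemma \ref{3_3} applies with $\alpha=\frac13$ and shows that $v$ is smooth there, up to $\partial\Sigma$. Since $\nu_0$ is transversal to $f$, equation \eqref{eq:1_2} holds there. Finally $f\to f_0$ in $C^1$ as $v\to0$ in $X^3$.
\end{proof}

\section{Obstructions}
\label{sec:6}
\begin{proof}[Proof of Theorem \ref{1_3}]
Part (i) is Lemma \ref{B_1}(a).

For (ii) and (iii) let $f$ be a smooth solution with $H_0=0$. Let $\eta=-\bn$ be the outer conormal and $\varphi=f\cdot\nu$. The energy of $(1+s)f$ has derivative $2\lambda\mu_g(\Sigma)$ at $s=0$. Computing the same derivative from the first variation, integrating by parts and using \eqref{eq:1_2}, we find
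\begin{equation*}
 2\lambda\mu_g(\Sigma)=\int_{\partial\Sigma}2H\partial_\eta\varphi-2\varphi\,\partial_\eta H+(H^2+\lambda)f\cdot\eta\,ds .
\end{equation*}
Along $\partial\Sigma$ the normal is vertical. Hence $\varphi=0$, $A(\bt,\cdot)=0$ and $A(\eta,\eta)=H$ there, which gives $\partial_\eta\varphi=-Hf\cdot\eta$. Therefore
\begin{equation}
\label{eq:6_1}
 2\lambda\mu_g(\Sigma)=\int_{\partial\Sigma}(\lambda-H^2)\,f\cdot\eta\,ds .
\end{equation}

In (ii) we have $f\cdot\eta=-1$. So $2\lambda(\mu_g(\Sigma)+\pi)=\int_{\partial\Sigma}H^2ds\ge0$, which is impossible for $\lambda<0$.

In (iii) let $R_i$ be the radii. Then \eqref{eq:6_1} and Stokes' theorem give
\begin{equation*}
 \mu_g(\Sigma)\le\sum_i\pi R_i^2=\int_\Sigma\nu\cdot e_3\,d\mu_g .
\end{equation*}
Thus $\nu\equiv e_3$. Every component of $\Sigma$ is mapped into a plane by a local diffeomorphism, so it has nonempty boundary. By Gauss--Bonnet its Euler characteristic equals the number of its boundary curves. It is therefore a disc, and $f$ maps it with degree one onto the flat disc spanned by its boundary.
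\end{proof}

\begin{remark}
\label{6_1}
The proof of (iii) also applies to the immersed curve $\theta\mapsto(e^{3i\theta},0)$ with its inner normal. These data are even. A smooth solution would be connected with Euler characteristic $3$, so none exists.
\end{remark}

\appendix
\section{Auxiliary Results}
\label{sec:A}
Let $\Omega\subset\C$ be open. As in \cite{KuwertLi}, a map $F\in W^{2,2}_{loc}(\Omega,\R^3)$ is a \emph{conformal immersion} if $\partial_iF\cdot\partial_jF=e^{2u}\delta_{ij}$ with $u\in L^\infty_{loc}$. Then $u,\nu\in W^{1,2}_{loc}$, $|A|^2d\mu_g=|\nabla\nu|^2dx$ and $\Delta F=e^{2u}H\nu$. A \emph{branched conformal immersion} is a conformal immersion outside a finite set, with finite area and $\nabla\nu\in L^2(\Omega)$.

\begin{theorem}[see \cite{KuwertLi}, Theorem 3.1]
\label{A_1}
Near any point $z_0$, a branched conformal immersion belongs to $W^{2,2}$ and satisfies
\begin{equation*}
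 u=k\log|z-z_0|+\omega,\qquad-\Delta u=Ke^{2u}-2\pi k\delta_{z_0},
\end{equation*}
with an integer $k\ge0$ and $\omega\in C^0\cap W^{1,2}$. If $k=0$, it is a conformal immersion near $z_0$.
\end{theorem}

We call $z_0$ a branch point of order $k$ if $k\ge1$. Near all other points $F$ is bi-Lipschitz. Indeed, on a small disc $B_r$ it differs from an affine map by at most $Cr\|\nabla^2F\|_{L^2(B_r)}=o(r)$. The differential of this affine map is the mean of $\nabla F$, which is uniformly injective by Poincar\'e's inequality. If $\nu$ is continuous, the same argument applies to a projection of $F$ transversal to the tangent plane.

\begin{theorem}[H\'elein \cite{Helein}; see \cite{KuwertLi}, Theorem 5.1]
\label{A_2}
Let $F_m:\D\to\R^3$ be conformal immersions with bounded areas, $F_m(0)=0$ and $\int_\D|\nabla\nu_m|^2\le\gamma<8\pi$. For a subsequence, either $u_m$ is bounded in $L^\infty_{loc}$ and $F_m$ converges weakly in $W^{2,2}_{loc}$ to a conformal immersion, or $u_m\to-\infty$ locally uniformly.
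\end{theorem}

\begin{theorem}[see \cite{MuellerSverak,Helein,Riviere}]
\label{A_3}
Let $F:\D\to\R^3$ be Lipschitz, with $|\partial_1F\times\partial_2F|$ bounded away from zero and $\nu\in W^{1,2}$. Then near every point there is an orientation preserving bi-Lipschitz change of coordinates that makes $F$ a conformal immersion. The transitions between such coordinates are holomorphic.
\end{theorem}

\begin{theorem}[see \cite{Agmon,ADN}]
\label{A_4}
Let $(a^{ij})$ be continuous and positive definite on a closed disc or half disc. Let $v\in W^{2,2}$, with $v=|\nabla v|=0$ on the flat part of the boundary, satisfy
\begin{equation*}
 \int a^{ij}a^{kl}\partial_{kl}v\,\partial_{ij}\phi=\int g^{ij}\partial_{ij}\phi\qquad\mbox{for all }\phi\in C_0^\infty .
\end{equation*}
Away from the curved part of the boundary the following holds. If $g\in L^q$ with $2\le q<\infty$, then $v\in W^{2,q}$. If $a,g\in C^{k,\beta}$ with $k\ge0$ and $0<\beta<1$, then $v\in C^{k+2,\beta}$.
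\end{theorem}

\begin{theorem}[see \cite{Adams}]
\label{A_5}
Let $p\in L^1(\R^2)$ and $0<\alpha<\frac12$. If $\int_{B_r}|p|\le Cr^{2\alpha}$ for all discs, then $|y|^{-1}*|p|\in L^q_{loc}$ for every $q<\frac{2-2\alpha}{1-2\alpha}$.
\end{theorem}

\section{Frames and Spinors}
\label{sec:B}
Let an immersion be given near the boundary of a compact oriented surface $\Sigma$. We call a boundary curve odd if the frame formed by tangent, inner conormal and normal is null-homotopic in $SO(3)$ along it.

\begin{lemma}
\label{B_1}
(a) For a $C^1$ immersion of $\Sigma$ the number of odd boundary curves is even.

(b) Let $\Sigma$ be connected with nonempty boundary. A smooth immersion near $\partial\Sigma$ with an even number of odd boundary curves extends, from a smaller neighbourhood of $\partial\Sigma$, to a smooth immersion of $\Sigma$.
\end{lemma}
\begin{proof}
We discard closed components and choose a positive trivialisation $(X_1,X_2)$ of $T\Sigma$. Orthonormalising $(df(X_1),df(X_2),\nu)$ gives a map $\mathcal R$ into $SO(3)$. Along a boundary curve it differs from the boundary frame by a rotation about $\nu$. By the Poincar\'e--Hopf theorem the winding numbers of these rotations add up to $\pm\chi(\Sigma)$, which is congruent modulo $2$ to the number of boundary curves. Hence the sum of the classes of $\mathcal R|_{\partial\Sigma}$ in $\pi_1(SO(3))=\Z_2$ is the number of odd curves modulo $2$.

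This sum vanishes if $\mathcal R$ is defined on all of $\Sigma$, which proves (a). Conversely, if it vanishes and $\Sigma$ is connected, then $\mathcal R$ extends over $\Sigma$. So $df$ extends to an injective bundle map $T\Sigma\to\R^3$. By Hirsch's theorem \cite{Hirsch}, in positive codimension this suffices for extending the immersion.
\end{proof}

\begin{lemma}
\label{B_2}
Let $F$ be a branched conformal immersion near a closed disc $\overline B$, and let $\mathcal R=(e^{-u}\partial_1F,e^{-u}\partial_2F,\nu)$ be its coordinate frame. On almost every concentric circle in $B$, $\mathcal R$ is a continuous loop in $SO(3)$. It is null-homotopic if and only if the orders of the enclosed branch points have an even sum. If all orders are even, there is $\psi\in W^{1,2}\cap L^\infty(B,\mathbb H)$ with $\partial_1F=\psi\qi\bar\psi$ and $\partial_2F=\psi\qj\bar\psi$.
\end{lemma}
\begin{proof}
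Let $z_j$ be the branch points, $k_j$ their orders and $\vartheta=\sum_jk_j\arg(z-z_j)$. The first two vectors $e_1,e_2$ of $\mathcal R$ satisfy
\begin{equation*}
 de_1\cdot e_2=-\partial_2u\,dx_1+\partial_1u\,dx_2 .
\end{equation*}
By Theorem \ref{A_1} this form differs from $d\vartheta$ by an $L^2$ form. So rotating $\mathcal R$ about $\nu$ through the angle $-\vartheta$ gives a map in $W^{1,2}(B,SO(3))$. Such a map lifts to the universal cover \cite{BethuelChiron}. That is, it equals $(q\qi\bar q,q\qj\bar q,q\qk\bar q)$ for some $q\in W^{1,2}(B,S^3)$.

Then $qe^{\qk\vartheta/2}$ lifts $\mathcal R$. It closes up along a circle exactly when the enclosed orders have an even sum. If all $k_j$ are even, we put $\psi=e^{u/2}qe^{\qk\vartheta/2}$. Near $z_j$ we have $|\psi|\le C|z-z_j|$, which compensates the poles of $\nabla u$ and $\nabla\vartheta$. Hence $\psi\in W^{1,2}\cap L^\infty$.
\end{proof}

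\end{document}
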